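\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp Spectral Bounds for Sparse Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the worst-case duality gap of a ridge-regularized sparse
program with a smooth convex loss depends on the singular values of the data
matrix. Bounds of Shapley--Folkman type charge one extra nonzero coefficient per
unit of rank. We replace the rank by a smaller spectral quantity, which can stay
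bounded as the rank grows, and attain the new bounds by a deterministic
primalization procedure. For every spectrum, the result is best possible for the
penalized problem, and within two nonzero coefficients of best possible for the
constrained problem.
\end{abstract}

\section{Introduction}

Let $X\in\reals^{n\times m}$ have rank $r\ge1$, let $f$ be a convex loss and let
$\gamma>0$. This paper concerns the sparsity constrained problem
\begin{equation}\label{eq:pcon}\tag{P-CON}
p_\con(k)=\min_{\|w\|_0\le k}\ f(Xw)+\frac\gamma2\|w\|_2^2,
\end{equation}
where $\|w\|_0$ counts the nonzero entries of $w\in\reals^m$, and its penalized
counterpart
\begin{equation}\label{eq:ppen}\tag{P-PEN}
p_\pen(\lambda)=\min_{w}\ f(Xw)+\frac\gamma2\|w\|_2^2+\lambda\|w\|_0,
\end{equation}
where $\lambda>0$. Their biduals are convex programs, whose values
$p^{**}_\con(k)$ and $p^{**}_\pen(\lambda)$ are lower bounds on the optima. We
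ask how many nonzero coefficients are needed to reach $p^{**}_\con(k)$, and how
far $p_\pen(\lambda)$ can lie above $p^{**}_\pen(\lambda)$. No low rank
assumption is made. We treat smooth losses first and return to non-smooth ones
in Section~\ref{sec:nonsmooth}.

\paragraph{Related literature}
Askari, d'Aspremont and El Ghaoui \cite{AAE} used the Shapley--Folkman theorem
to prove, for closed convex $f$, that
\begin{equation}\label{eq:old}
p_\con(k+r+2)\le p^{**}_\con(k),\qquad
p_\pen(\lambda)\le p^{**}_\pen(\lambda)+\lambda(r+1).
\end{equation}
For least squares, Li and Xie \cite{LX} lowered the sparsity level to $k+r$. Yi
and Li \cite{YL} recently lowered it to $k+r-1$, gave an instance whose unique
relaxed solution has that many nonzeros, and deduced the approximation ratio
$k/(k-r+1)$ for $k\ge r$. To our knowledge these are the best bounds of this
kind. The sparsity levels are all vacuous when $X$ has full column rank, however
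fast its singular values decay. Dey and Xu \cite{DX} exploit smoothness in the
Shapley--Folkman theorem in a different setting, where many separable blocks each
have their own sparsity constraint.

Independent randomized rounding of the bidual is analyzed in \cite{PWE,XD}, and
semidefinite relaxations are studied in \cite{CL,HNTW}. Axiotis and Sviridenko
\cite{AS} reach the value $p_\con(k)+\epsilon$ with $O(\kappa k)$ nonzeros, where
$\kappa$ is a restricted condition number.

Our rounding distribution comes from experimental design. It is the regularized
determinantal process of Derezi\'nski, Liang and Mahoney \cite{DLM}, which
extends the proportional volume sampling of Nikolov, Singh and Tantipongpipat
\cite{NST}; see also \cite{Tan}. For least squares the bidual is a Bayesian
C-optimal design problem. In that case \cite{DLM} shows that sampling does not
increase the objective in expectation, and increases the expected size by at most
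an effective dimension $d\le\sum_i a_i/(1+a_i)$, with $a_i$ as below. This
already implies a penalized gap of at most $\lambda d$ for least squares. Under a
hard cardinality constraint $k\ge4d$, the guarantee in \cite{DLM} loses a factor
$1+8d/k+8\sqrt{\ln(k/d)/k}$.

We also use known formulas for the expected inverse of a principal submatrix
\cite{RK,MDK}, Darroch's theorem on the mode of a sum of Bernoulli variables
\cite{Dar}, and derandomization by characteristic polynomials as in
\cite{DR,NST}. Related estimates for determinantal sampling of fixed size appear
in \cite{DKM,DY}. We reprove the facts that we need.

\paragraph{Contributions}
Suppose that $\nabla f$ is $L$-Lipschitz. Let $\sigma_1\ge\dots\ge\sigma_m\ge0$
be the singular values of $X$, padded with zeros. Put $a_i=L\sigma_i^2/\gamma$
and
\begin{equation}\label{eq:NPhi}
\Phi=\sum_{i=1}^m\frac{\sqrt{1+a_i}-1}{\sqrt{1+a_i}+1},\qquad
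N(k)=\max_{\substack{t\in[0,1]^m\\ \ones^\top t\le k}}\
\sum_{i=1}^m\frac{(1+a_i)t_i}{1+a_it_i}.
\end{equation}
Then $\Phi<r$ and $N(k)\le k+\Phi$. For integer $k\ge1$,
Theorem~\ref{thm:main} and Corollary~\ref{cor:pen} replace \eqref{eq:old} by
\[
p_\con\big(\min\{\lceil N(k)\rceil+1,\ k+r-1\}\big)\le p^{**}_\con(k),\qquad
p_\pen(\lambda)\le p^{**}_\pen(\lambda)+\lambda\Phi .
\]
The new sparsity level is $\lceil N(k)\rceil+1$; the term $k+r-1$ only carries
the bound of \cite{YL} over to general losses. For example, if
$\sigma_i\le\sigma_1/i$ then $\Phi\le\frac\pi4\sqrt{a_1}$ in every dimension,
while $r$ may equal $m$. For nonnegative losses we also obtain the approximation
ratio $k/(k-\min\{\Phi+1,r-1\})$ with at most $k$ nonzeros, whenever the
denominator is positive.

Section~\ref{sec:lower} shows that $\Phi$ and $N(k)$ are the right quantities.
For every list of singular values, some least squares instance has penalized gap
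exactly $\lambda\Phi$, and some instance needs at least $\lfloor N(k)\rfloor$
nonzeros, or $\lceil N(k)\rceil$ when $r=m$. For some spectra
$\lceil N(k)\rceil+1$ are needed. We do not decide, spectrum by spectrum, which
of the at most three remaining integers is the worst case.

\subsection{Notation}
We write $D(u)$ for the diagonal matrix with diagonal $u$, $x_i$ for the $i$th
column of $X$, and $Q(w)=f(Xw)+\frac\gamma2\|w\|_2^2$. For an index set $S$,
$h_S$ is a subvector and $M_S$ a principal submatrix. Empty determinants equal
one and empty quadratic forms equal zero. The $j$th elementary symmetric
polynomial is $e_j$, and $\omega^{-i}$ is the vector $\omega$ without its $i$th
entry.

Unless stated otherwise, $f:\reals^n\to\reals$ is convex and $L$-smooth, that is,
$\nabla f$ is $L$-Lipschitz with $L>0$. The quadratic and logistic losses used in
\cite{AAE} have $L=1/n$ and $L=1/(4n)$. The matrix $A=(L/\gamma)X^\top X$ has
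eigenvalues $a_i$. For $a\ge0$ let
\[
\psi_a(t)=\frac{(1+a)t}{1+at},\qquad
\phi(a)=\frac{\sqrt{1+a}-1}{\sqrt{1+a}+1}.
\]
The function $\psi_a$ is concave, with $\psi_a(0)=0$ and $\psi_a(1)=1$. Its
derivative equals one at $t=1/(1+\sqrt{1+a})$, and substituting this value gives
\begin{equation}\label{eq:scalar}
\max_{0\le t\le1}\ \big(\psi_a(t)-t\big)=\phi(a)<1 .
\end{equation}
In particular $N(k)\le k+\Phi$.

\section{Spectral Bounds for the Constrained Problem}

We recall the bidual, prove a selection result for principal submatrices, and
then use it to round bidual solutions.

\subsection{Bidual Problem}
For $u\in[0,1]^m$ and $v\in\reals^m$, let
\[
F(u,v)=f(XD(u)v)+\frac\gamma2v^\top D(u)v,\qquad \Psi(u)=\min_vF(u,v).
\]
If $u$ is the indicator of $S$, then $\Psi(u)$ is the minimum of $Q$ over vectors
supported in $S$. The bidual derived in \cite{AAE} is the interval relaxation
\begin{equation}\label{eq:bcon}\tag{BD-CON}
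p^{**}_\con(k)=\min_{v,\ u\in[0,1]^m}\ F(u,v)\quad:\quad\ones^\top u\le k .
\end{equation}
We take this as the definition of $p^{**}_\con(k)$ and allow any real $k>0$.
Clearly $p^{**}_\con(k)\le p_\con(k)$. In the variables $u$ and $w=D(u)v$, the
objective reads $f(Xw)+\frac\gamma2\sum_iw_i^2/u_i$, where $0/0=0$ and
$w_i^2/0=\infty$ for $w_i\ne0$. This function is closed, convex and coercive, so
the minimum is attained.

The number of nonzeros that we spend to round $u$ is governed by
\[
\mu(u)=\Tr\big[(I+A)R(u)\big],\qquad
R(u)=D(u)^{1/2}\big(I+D(u)^{1/2}AD(u)^{1/2}\big)^{-1}D(u)^{1/2}.
\]
If $J$ is the support of $u$, then $R(u)$ equals $(A_J+D(u)_J^{-1})^{-1}$ on
$J\times J$ and vanishes elsewhere. Thus $\mu(u)=\ones^\top u$ for binary $u$.

\begin{lemma}\label{lem:mu}
For every $u\in[0,1]^m$ we have
$\mu(u)\le N(\ones^\top u)\le\ones^\top u+\Phi$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m$ be an orthonormal basis with $Aq_i=a_iq_i$. Put
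$z_i=D(u)^{1/2}q_i$ and $t_i=\|z_i\|_2^2$. Then $t\in[0,1]^m$ and
$\ones^\top t=\Tr D(u)=\ones^\top u$. Since
$D(u)^{1/2}AD(u)^{1/2}\succeq a_iz_iz_i^\top$,
\[
q_i^\top R(u)q_i\le z_i^\top(I+a_iz_iz_i^\top)^{-1}z_i=\frac{t_i}{1+a_it_i}.
\]
Hence $\mu(u)=\sum_i(1+a_i)\,q_i^\top R(u)q_i\le\sum_i\psi_{a_i}(t_i)
\le N(\ones^\top u)$. The second inequality follows from \eqref{eq:scalar}.
\end{proof}

\subsection{Selecting a Principal Submatrix}
The next lemma is the part of Darroch's theorem \cite{Dar} that we need.

\begin{lemma}\label{lem:mode}
Let $\omega\in(0,\infty)^d$ and let $\ell\ge\sum_i\omega_i/(1+\omega_i)$ be an
integer. Then $e_{\ell+1}(\omega)\le e_\ell(\omega)$.
\end{lemma}

\begin{proof}
Suppose that $e_{\ell+1}(\omega)>e_\ell(\omega)$. Then $d\ge\ell+1\ge1$, and so
$\ell\ge1$. Fix $i$ and write $c_j=e_j(\omega^{-i})$, so that $c_{\ell-1}>0$ and
\[
c_{\ell+1}+\omega_ic_\ell>c_\ell+\omega_ic_{\ell-1}.
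\]
If $c_\ell\le c_{\ell-1}$, Newton's inequality
$c_{\ell+1}c_{\ell-1}\le c_\ell^2$ gives $c_{\ell+1}\le c_\ell$, which
contradicts the display. Therefore $c_\ell>c_{\ell-1}$ and
\[
\frac{\omega_i\,e_{\ell-1}(\omega^{-i})}{e_\ell(\omega)}
=\frac{\omega_ic_{\ell-1}}{c_\ell+\omega_ic_{\ell-1}}
<\frac{\omega_i}{1+\omega_i}.
\]
The left sides sum over $i$ to $\ell$, contradicting the hypothesis.
\end{proof}

\begin{lemma}\label{lem:select}
Let $K\succ0$ have order $d$, let $h\in\reals^d$ and $\alpha\ge0$, and put
\[
g(T)=h_T^\top K_T^{-1}h_T,\qquad g^*=h^\top(I+K)^{-1}h,\qquad
\nu=\Tr\big[K(I+K)^{-1}\big].
\]
Each of the following exists and can be found in $O(d^4)$ arithmetic operations:
\begin{enumerate}
\item[(i)] a set $T$ with $|T|\le\lceil\nu\rceil+1$ and $g(T)\ge g^*$;
\item[(ii)] a set $T$ with $g(T)-\alpha|T|\ge g^*-\alpha\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be the eigenvalues of $K$, and let $\eta_i$ be the
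squared coordinates of $h$ in a corresponding orthonormal eigenbasis. Then
$g^*=\sum_i\eta_i/(1+\omega_i)$ and $\nu=\sum_i\omega_i/(1+\omega_i)$. Every
square matrix $M$ satisfies
\begin{equation}\label{eq:minors}
\det(I+\theta M)=\sum_T\theta^{|T|}\det M_T .
\end{equation}
Apply this to $K+hh^\top$ and to $K$, and subtract. The matrix determinant lemma,
used on both sides, gives
\begin{equation}\label{eq:gen}
\sum_T\theta^{|T|}\det K_T\ g(T)
=\theta\sum_i\eta_i\prod_{l\ne i}(1+\theta\omega_l).
\end{equation}

For (i), let $j=\lceil\nu\rceil+1$. If $j>d$, take all the indices, since
$K^{-1}\succeq(I+K)^{-1}$. Otherwise, compare the coefficients of $\theta^j$ in
\eqref{eq:minors} and \eqref{eq:gen}. With
$e_j(\omega)=e_j(\omega^{-i})+\omega_ie_{j-1}(\omega^{-i})$, this yields
\begin{align}
\sum_{|T|=j}\det K_T\,\big(g(T)-g^*\big)
&=\sum_i\eta_i\Big(e_{j-1}(\omega^{-i})-\frac{e_j(\omega)}{1+\omega_i}\Big)\notag\\
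&=\sum_i\frac{\eta_i}{1+\omega_i}
\Big(e_{j-1}(\omega^{-i})-e_j(\omega^{-i})\Big)\ \ge\ 0.\label{eq:sum1}
\end{align}
The inequality is Lemma~\ref{lem:mode} for $\omega^{-i}$ and $\ell=j-1\ge\nu$.
All the weights $\det K_T$ are positive, so some $T$ of size $j$ has
$g(T)\ge g^*$.

For (ii), setting $\theta=1$ in \eqref{eq:gen} gives
$\sum_T\det K_T\,g(T)=g^*\det(I+K)$. Differentiating \eqref{eq:minors} at
$\theta=1$ gives $\sum_T|T|\det K_T=\nu\det(I+K)$. Hence
\begin{equation}\label{eq:sum2}
\sum_T\det K_T\,\big(g(T)-\alpha|T|-g^*+\alpha\nu\big)=0,
\end{equation}
and some term is nonnegative.

To find a nonnegative term in \eqref{eq:sum1} or \eqref{eq:sum2}, decide for
$i=1,\dots,d$ in turn whether $i\in T$. At each step, choose a branch in which
the remaining family of sets is nonempty and has a nonnegative sum. Such a branch
exists because the two branches partition the current family. Since
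$\det K_T\,g(T)=\det(K+hh^\top)_T-\det K_T$, the sums are linear combinations of
principal minors of $K$ and $K+hh^\top$, with coefficients depending only on
$|T|$. If $T_0$ has been accepted and $U$ is undecided, then for $M\succ0$,
\[
\sum_{T_0\subseteq T\subseteq T_0\cup U}\theta^{|T|}\det M_T
=\theta^{|T_0|}\det M_{T_0}\,\det(I+\theta M'),
\]
where $M'$ is the Schur complement of $M_{T_0}$ in $M_{T_0\cup U}$. Each step
therefore needs a constant number of Schur complements and characteristic
polynomials, at a cost of $O(d^3)$.
\end{proof}

\subsection{Gap Bounds and Determinantal Primalization}
We first round an arbitrary fractional point. Below, \emph{construct} refers to a
deterministic procedure that uses at most one linear program, one gradient of
$f$, and polynomially many arithmetic operations and square roots.

\begin{proposition}\label{prop:round}
Let $u\in[0,1]^m$ have support $J$, let $v$ minimize $F(u,\cdot)$, and let
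$\lambda>0$. We can construct
\begin{enumerate}
\item[(i)] a vector $w$ supported in $J$ with
$\|w\|_0\le\lceil\mu(u)\rceil+1$ and $Q(w)\le\Psi(u)$;
\item[(ii)] a vector $w$ supported in $J$ with
$Q(w)+\lambda\|w\|_0\le\Psi(u)+\lambda\mu(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar w=D(u)v$ and $b=A\bar w-\gamma^{-1}X^\top\nabla f(X\bar w)$. By
smoothness, for all $w$,
\begin{align}
f(Xw)&\le f(X\bar w)+\nabla f(X\bar w)^\top X(w-\bar w)
+\frac L2\|X(w-\bar w)\|_2^2\notag\\
&=c+\frac\gamma2\big(w^\top Aw-2b^\top w\big),\label{eq:model}
\end{align}
where $c$ does not depend on $w$. The two sides have the same value and gradient
at $\bar w$. The vector $\bar w$ minimizes
$f(Xw)+\frac\gamma2\sum_{i\in J}w_i^2/u_i$ over vectors supported in $J$.
Stationarity gives $(A_J+D(u)_J^{-1})\bar w_J=b_J$, and so
\begin{equation}\label{eq:frac}
\Psi(u)=c-\frac\gamma2\,b_J^\top\big(A_J+D(u)_J^{-1}\big)^{-1}b_J .
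\end{equation}
Put $H=I+A$. For $S\subseteq J$, let $w^S$ equal $H_S^{-1}b_S$ on $S$ and zero
elsewhere. By \eqref{eq:model},
\begin{equation}\label{eq:int}
Q(w^S)\le c-\frac\gamma2\,b_S^\top H_S^{-1}b_S .
\end{equation}

Split $J$ into $J_1=\{i:u_i=1\}$ and $J_2=\{i:0<u_i<1\}$, and denote the
corresponding blocks by subscripts $1$ and $2$. Let $E\succ0$ be diagonal with
entries $1/u_i-1$ for $i\in J_2$. Then $A_J+D(u)_J^{-1}$ is $H_J$ with $E$ added
to the block $H_{22}$. Define
\begin{gather*}
H'=H_{22}-H_{21}H_{11}^{-1}H_{12},\qquad K=E^{-1/2}H'E^{-1/2}\succ0,\\
h=E^{-1/2}\big(b_2-H_{21}H_{11}^{-1}b_1\big),\qquad
c'=c-\frac\gamma2\,b_1^\top H_{11}^{-1}b_1,
\end{gather*}
and take $g$, $g^*$ and $\nu$ from Lemma~\ref{lem:select}. Eliminate the block
$J_1$ in \eqref{eq:frac} and \eqref{eq:int}. Because $E$ is diagonal, we get
\[
\Psi(u)=c'-\frac\gamma2g^*,\qquad
Q(w^{J_1\cup T})\le c'-\frac\gamma2g(T)\quad\text{for all }T\subseteq J_2 .
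\]
The $J_2$ block of $R(u)$ is $(H'+E)^{-1}$, so
\[
\mu(u)=|J|-\Tr\big[E(H'+E)^{-1}\big]=|J|-\Tr\big[(I+K)^{-1}\big]=|J_1|+\nu .
\]
Now take $w=w^{J_1\cup T}$. Part (i) of Lemma~\ref{lem:select} gives (i), and
part (ii) with $\alpha=2\lambda/\gamma$ gives (ii).
\end{proof}

Before rounding, we reduce the number of fractional entries. The next lemma
combines a linear program like that of \cite{AAE} with the optimality argument
used for least squares in \cite{YL}. It does not need smoothness.

\begin{lemma}\label{lem:lp}
Let $f$ be closed and convex, and let $(u^*,v^*)$ solve \eqref{eq:bcon} with a
finite value. Let $\bar u$ be an optimal vertex of
\begin{equation}\label{eq:lp}
\begin{array}{ll}
\text{minimize}&\ones^\top u\\
\text{subject to}&\sum_iu_iv_i^*x_i=XD(u^*)v^*,\\
&u_i=u_i^*\ \text{ whenever }u_i^*\in\{0,1\},\\
&u\in[0,1]^m .
\end{array}
\end{equation}
Then $(\bar u,v^*)$ solves \eqref{eq:bcon}, at most $r$ entries of $\bar u$ are
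fractional, and $\|\bar u\|_0\le\lceil k\rceil+r-1$.
\end{lemma}

\begin{proof}
Hold $w=D(u^*)v^*$ fixed. For fractional $u_i^*$, the derivative of $w_i^2/u_i$
at $u_i^*$ is $-(v_i^*)^2$. If two fractional indices had different values of
$|v_i^*|$, moving a little mass between them would lower the objective. So
$|v_i^*|$ takes a single value $\tau$ on the fractional indices. As $u^*$ is
feasible in \eqref{eq:lp}, we have $\ones^\top\bar u\le\ones^\top u^*\le k$ and
\[
F(\bar u,v^*)-F(u^*,v^*)
=\frac\gamma2\tau^2\big(\ones^\top\bar u-\ones^\top u^*\big)\le0 .
\]
Thus $(\bar u,v^*)$ is optimal. At a vertex, the vectors $v_i^*x_i$ with
$0<\bar u_i<1$ are linearly independent, so there are at most $r$ of them. If
there are none, $\|\bar u\|_0\le k$. Otherwise fewer than $k$ entries equal one,
and $\|\bar u\|_0\le\lceil k\rceil-1+r$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be convex and $L$-smooth, let $k>0$, and set
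\[
s(k)=\min\big\{\lceil N(k)\rceil+1,\ \lceil k\rceil+r-1\big\},
\]
where $N(k)\le k+\Phi$ is defined in \eqref{eq:NPhi}. Given a solution of
\eqref{eq:bcon}, we can construct a vector with at most $s(k)$ nonzero entries
whose objective value $\OPT$ obeys
\begin{equation}\tag{Spectral-Gap}
p_\con(s(k))\le\OPT\le p^{**}_\con(k)\le p_\con(k).
\end{equation}
\end{theorem}

\begin{proof}
Take $(\bar u,v^*)$ from Lemma~\ref{lem:lp}. By optimality, $v^*$ minimizes
$F(\bar u,\cdot)$ and $\Psi(\bar u)=p^{**}_\con(k)$.
Proposition~\ref{prop:round}(i) gives $w$ with $\OPT=Q(w)\le p^{**}_\con(k)$. By
Lemma~\ref{lem:mu} and the monotonicity of $N$,
\[
\|w\|_0\le\lceil\mu(\bar u)\rceil+1\le\lceil N(k)\rceil+1 .
\]
The support of $w$ lies in that of $\bar u$, so also
$\|w\|_0\le\lceil k\rceil+r-1$. Hence $w$ is feasible for $p_\con(s(k))$.
\end{proof}

The selection step runs on a matrix of order at most $r$ and costs $O(r^4)$
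operations. The proof also gives the a posteriori level
$\lceil\mu(\bar u)\rceil+1$, which can be smaller than $s(k)$. When the budget
$k$ must be met exactly, we can solve the bidual with a reduced budget, a device
used in \cite{YL}.

\begin{corollary}\label{cor:ratio}
Suppose that $f\ge0$. Let $\delta=\min\{\Phi+1,r-1\}$ and let $k>\delta$ be an
integer. Given a solution of \eqref{eq:bcon} with budget $k-\delta$, we can
construct $w$ with $\|w\|_0\le k$ and
\[
p^{**}_\con(k)\le p_\con(k)\le Q(w)\le\frac{k}{k-\delta}\,p^{**}_\con(k).
\]
\end{corollary}

\begin{proof}
Let $k'=k-\delta$. Either $N(k')\le k'+\Phi=k-1$ or $k'=k-r+1$. In both cases
$s(k')\le k$, so Theorem~\ref{thm:main} gives a feasible $w$ with
$Q(w)\le p^{**}_\con(k')$. If $(u,v)$ is optimal for the budget $k$, then
$(k'u/k,\,kv/k')$ is feasible for the budget $k'$. It has the same loss, and its
ridge term is multiplied by $k/k'$. Since $f\ge0$, it follows that
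$p^{**}_\con(k')\le(k/k')\,p^{**}_\con(k)$.
\end{proof}

This ratio is never worse than $k/(k-r+1)$. It is strictly better when
$\Phi<r-2$, and it also covers the range $\Phi+1<k<r$.

\section{Spectral Bounds for the Penalized Problem}

The bidual of \eqref{eq:ppen}, again from \cite{AAE}, is
\begin{equation}\label{eq:bpen}\tag{BD-PEN}
p^{**}_\pen(\lambda)=\min_{v,\ u\in[0,1]^m}\ F(u,v)+\lambda\ones^\top u .
\end{equation}

\begin{corollary}\label{cor:pen}
Let $f$ be convex and $L$-smooth. Given a solution $(u^*,v^*)$ of
\eqref{eq:bpen}, we can construct a vector whose objective value $\OPT$ in
\eqref{eq:ppen} obeys
\begin{equation}\tag{Spectral-Gap-Pen}
p^{**}_\pen(\lambda)\le p_\pen(\lambda)\le\OPT
\le p^{**}_\pen(\lambda)+\lambda\Phi .
\end{equation}
\end{corollary}

\begin{proof}
The first two inequalities are immediate. Since $v^*$ minimizes $F(u^*,\cdot)$,
Proposition~\ref{prop:round}(ii) and Lemma~\ref{lem:mu} give
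$\OPT\le\Psi(u^*)+\lambda\mu(u^*)\le\Psi(u^*)+\lambda\ones^\top u^*+\lambda\Phi$.
\end{proof}

\subsection{Consequences for other Relaxations and Objectives}
Problem \eqref{eq:bcon} is equivalent to the Boolean, perspective and $k$-support
norm relaxations \cite{PWE,XD,AFS}. Our upper bounds on the gap therefore hold
for these, and for any stronger relaxation, such as that of \cite{HNTW}.

They also apply without a data matrix. Let $Q$ be $\gamma$-strongly convex and
$\kappa\gamma$-smooth, with $\kappa>1$. Take $X=I$,
$f=Q-\frac\gamma2\|\cdot\|_2^2$ and $L=(\kappa-1)\gamma$. By concavity and
symmetry, for $k\le m$,
\[
N(k)=\frac{\kappa k}{1+(\kappa-1)k/m}\le\kappa k .
\]
So $\lceil\kappa k\rceil+1$ nonzeros suffice to reach the best $k$-sparse value.
Here $\kappa$ is the global condition number, so this does not subsume the bound
of \cite{AS}, which uses a restricted one.

\subsection{Extension to Non-Smooth Losses}\label{sec:nonsmooth}
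For any closed convex $f$, the vector $w=D(\bar u)v^*$ from Lemma~\ref{lem:lp}
satisfies $Q(w)\le F(\bar u,v^*)$, because $\bar u_i^2\le\bar u_i$. Thus
$p_\con(k+r-1)\le p^{**}_\con(k)$ holds for integer $k\ge1$ without smoothness.
If only part of the objective is non-smooth, for instance a few linear
constraints, then only that part is charged by its rank. The next statement
concerns values only.

\begin{corollary}
Add a term $f_0(Cw)$ to the loss in \eqref{eq:pcon}, \eqref{eq:ppen} and their
interval relaxations. Suppose that $C$ has rank $r_0$, and that $f_0$ is proper,
closed, convex and finite somewhere on the range of $C$. With $\Phi$ still
computed from $X$, $L$ and $\gamma$, and for integer $k\ge1$,
\[
p_\con\big(k+r_0+\lceil\Phi\rceil+1\big)\le p^{**}_\con(k),\qquad
p_\pen(\lambda)\le p^{**}_\pen(\lambda)+\lambda(r_0+\Phi).
\]
\end{corollary}

\begin{proof}
For $M\ge1$, the Moreau envelope
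$f_M(z)=\min_{z'}f_0(z')+\frac M2\|z-z'\|_2^2$ is convex and $M$-smooth, and it
increases pointwise to $f_0$ as $M\to\infty$ \cite[Theorems 1.25 and 2.26]{RW}.
The function $f(Xw)+f_M(Cw)$ is a convex $1$-smooth function of
$(\sqrt L\,Xw,\sqrt M\,Cw)$. For this problem $A$ becomes $A+(M/\gamma)C^\top C$,
whose $(i+r_0)$th largest eigenvalue is at most $a_i$ by Weyl's inequality. Since
$\phi$ is increasing and less than one, $\Phi$ grows by at most $r_0$.

Theorem~\ref{thm:main} and $f_M\le f_0$ give $w_M$ with
$\|w_M\|_0\le k+r_0+\lceil\Phi\rceil+1$ and
\[
Q(w_M)+f_M(Cw_M)\le p^{**}_\con(k)<\infty .
\]
Since $f_M\ge f_1$ and $Q(w)+f_1(Cw)$ is coercive, a subsequence of $w_M$
converges to some $w$ as $M\to\infty$. For fixed $M'$ we have $f_{M'}\le f_M$
eventually, so $Q(w)+f_{M'}(Cw)\le p^{**}_\con(k)$. Let $M'\to\infty$ and use the
lower semicontinuity of $\|\cdot\|_0$. The penalized bound follows in the same
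way from Corollary~\ref{cor:pen}.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

All the examples are least squares problems. Given $B$ and $y$, take
$X=\sqrt{\gamma/L}\,B$ and $f(z)=\frac L2\|z-\sqrt{\gamma/L}\,y\|_2^2$. Then
$A=B^\top B$ and $f(Xw)=\frac\gamma2\|Bw-y\|_2^2$. Minimizing over $v$ gives
\begin{equation}\label{eq:ls}
\Psi(u)=\frac\gamma2\,y^\top\big(I+BD(u)B^\top\big)^{-1}y
=\Psi(0)-\frac\gamma2\,y^\top BR(u)B^\top y .
\end{equation}

\begin{proposition}\label{prop:lower}
Fix $L,\gamma,\lambda,k>0$ and singular values $\sigma_1\ge\dots\ge\sigma_m\ge0$,
of which $r\ge1$ are positive. Each of the following holds for some least squares
instance with these parameters, where $j$ ranges over $\{0,\dots,m\}$.
\begin{enumerate}
\item[(i)] $p_\pen(\lambda)-p^{**}_\pen(\lambda)=\lambda\Phi$.
\item[(ii)] If $r=m$, then $p_\con(j)\le p^{**}_\con(k)$ if and only if
$j\ge\lceil N(k)\rceil$.
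\item[(iii)] If $r<m$, then $p_\con(j)\le p^{**}_\con(k)$ only if
$j\ge\lfloor N(k)\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\in\reals^{r\times m}$ have $B_{ii}=\sqrt{a_i}$ and zeros elsewhere, and
let $y_i^2=2\lambda(1+a_i)/(\gamma a_i)$. By \eqref{eq:ls},
\[
\Psi(u)=\Psi(0)-\lambda\sum_{i\le r}\psi_{a_i}(u_i).
\]
For binary $u$ we have $\psi_{a_i}(u_i)=u_i$, so $p_\pen(\lambda)=\Psi(0)$. By
\eqref{eq:scalar}, $p^{**}_\pen(\lambda)=\Psi(0)-\lambda\Phi$. This proves (i).
If $r=m$, the same instance has $p_\con(j)=\Psi(0)-\lambda j$ and
$p^{**}_\con(k)=\Psi(0)-\lambda N(k)$, which proves (ii).

For (iii), keep the first $r-1$ rows of $B$ and entries of $y$, with $\lambda=1$.
Put $a'=a_r/(m-r+1)$, and let row $r$ equal $\sqrt{a'}$ in columns $r,\dots,m$
and zero elsewhere. The rows are orthogonal with squared norms $a_1,\dots,a_r$,
so the singular values are unchanged. Now
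\[
\Psi(0)-\Psi(u)=\sum_{i<r}\psi_{a_i}(u_i)+\chi\Big(\sum_{i\ge r}u_i\Big),\qquad
\chi(\tau)=\frac{\gamma y_r^2}2\cdot\frac{a'\tau}{1+a'\tau}.
\]
Let $t$ attain $N(k)$, put $\tau=\sum_{i\ge r}t_i$, and choose $y_r$ so that
$\chi'(\tau)=1$. The concave function $\chi$ lies below its tangent at $\tau$, so
\[
\Psi(0)-p_\con(j)\le j+\chi(\tau)-\tau .
\]
On the other hand, $u=t$ is feasible in \eqref{eq:bcon}. Using
$\psi_{a_r}(t_r)\le t_r+\phi(a_r)$ and $\psi_{a_i}(t_i)=t_i$ for $i>r$, we get
\[
\Psi(0)-p^{**}_\con(k)\ge\sum_{i<r}\psi_{a_i}(t_i)+\chi(\tau)
\ge N(k)-\phi(a_r)+\chi(\tau)-\tau .
\]
Hence $p_\con(j)\le p^{**}_\con(k)$ forces $j\ge N(k)-\phi(a_r)>N(k)-1$.
\end{proof}

Part (iii) also shows that some control of $L/\gamma$ is needed to improve on the
rank. Fix $X$ and an integer $k\ge1$ with $m\ge k+r$. As $L/\gamma\to\infty$, we
have $N(k)\to k+r$ from below, so the worst case is eventually exactly $k+r-1$.
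We next show that the added one in Theorem~\ref{thm:main} cannot be dropped.

\begin{proposition}
For all integers $k,d\ge1$, some least squares instance has
$\lceil N(k)\rceil=k+d$ and $p_\con(k+d)>p^{**}_\con(k)$.
\end{proposition}

\begin{proof}
Let $m=2k+d$ and $\Pi=\ones\ones^\top/m$. For $a,\epsilon>0$ take
\[
A=a(I-\Pi)+\epsilon\Pi,\qquad B=A^{1/2},\qquad y=\epsilon^{-1/2}\ones .
\]
Then $B^\top y=\ones$, so
$\Psi(u)=\Psi(0)-\frac\gamma2\ones^\top R(u)\ones$. At $u=(k/m)\ones$,
\[
\ones^\top R(u)\ones=\frac{k}{1+\epsilon k/m}.
\]
If $u$ is the indicator of a set $S$ of size $k+d$, the all-ones vector is an
eigenvector of $I+A_S$, and
\[
\ones^\top R(u)\ones=\frac{k+d}{1+ak/m+\epsilon(k+d)/m}\le\frac{k+d}{1+ak/m}.
\]
The last quantity is less than $k$ when $a>a_0=dm/k^2$. For such $a$ and all
small $\epsilon$, we thus have $p_\con(k+d)>p^{**}_\con(k)$.

Now $1+a_0=(k+d)^2/k^2$, so $\phi(a_0)=d/m$. Taking $a$ close to $a_0$ and then
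$\epsilon$ small gives $\Phi=(m-1)\phi(a)+\phi(\epsilon)<d$. Therefore
$\lceil N(k)\rceil\le k+d$. Strict inequality would contradict
Theorem~\ref{thm:main}.
\end{proof}

\section{Bounds in Terms of the Numerical Rank}

For the variant with an $\ell_2$ constraint, which we do not treat, \cite{AAE}
handles approximately low rank data by truncating $X$. This adds an error to the
objective that depends on dual variables. For \eqref{eq:pcon} and
\eqref{eq:ppen} no truncation is needed, because $\Phi$ is continuous in $X$ and
is controlled by every low rank approximation at once.

\begin{proposition}
Write $X=X_\ell+\Delta X$, where $X_\ell$ has rank at most $\ell$, and put
$\Delta=L\|\Delta X\|_F^2/(4\gamma)$. Then
\begin{equation}\label{eq:deff}
\Phi\le\sum_{i=1}^m\frac{\sigma_i^2}{\sigma_i^2+4\gamma/L}\le\ell+\Delta .
\end{equation}
Consequently, for integer $k\ge1$,
\[
p_\con\big(k+\ell+\lceil\Delta\rceil+1\big)\le p^{**}_\con(k),\qquad
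p_\pen(\lambda)\le p^{**}_\pen(\lambda)+\lambda(\ell+\Delta).
\]
\end{proposition}

\begin{proof}
We have $\phi(a)=a/(2+a+2\sqrt{1+a})\le a/(a+4)$, which is the first inequality.
Bound the first $\ell$ terms of the sum by one and the others by
$L\sigma_i^2/(4\gamma)$. The Eckart--Young theorem gives
$\sum_{i>\ell}\sigma_i^2\le\|\Delta X\|_F^2$, which proves \eqref{eq:deff}. The
rest follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:pen}.
\end{proof}

If $\sigma_i\le\sigma_1/i$, as in the introduction, then \eqref{eq:deff} gives
\[
\Phi\le\int_0^\infty\frac{a_1}{a_1+4x^2}\,dx=\frac\pi4\sqrt{a_1}.
\]
The bidual value is then reached with at most
$k+\lceil\frac\pi4\sigma_1\sqrt{L/\gamma}\,\rceil+1$ nonzeros, whatever the size
and rank of $X$.

\end{document}
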